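\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbq}{{\mathbb Q}}
\newcommand{\bbbp}{{\mathbb P}}
\newcommand{\bbbg}{{\mathbb G}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\caly}{{\mathcal Y}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[The Generalized Hodge Conjecture up to a Factor]%
{The Generalized Hodge Conjecture holds up to a Tensor Factor
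for Abelian Varieties and K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be any product of complex abelian varieties, curves and
projective K3 surfaces. We prove Grothendieck's generalized Hodge
conjecture for the cohomology of $X$ after it has been tensored with
one auxiliary Hodge structure. That is, we construct a smooth
projective variety $T$ and a sub-Hodge structure
$0\ne F\subseteq \HH^l(T,\bbbq)$ such that every sub-Hodge structure of
$\HH^k(X,\bbbq)\otimes F$ is supported on $X\times T$ in the
codimension that its Hodge numbers predict. There is no restriction on
dimensions, endomorphisms or Picard numbers. This is Theorem
\ref{main}, and it occupies the first four sections.

The factor $F$ is the product of two pieces, one generated by a
holomorphic volume form and one by an algebraic class. In the second
part of the paper we ask what it takes to remove them. We show that
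nonzero algebraic classes can always be cancelled from exterior
products if and only if the Lefschetz standard conjecture is true. It
follows that one formal property, the additivity of coniveau under
exterior products, implies the standard conjectures over $\bbbc$, the
variational Hodge conjecture, and the generalized Hodge conjecture for
all the varieties $X$ above.

Our starting point is the variational Hodge conjecture, the problem
behind the semiregularity map of Buchweitz and Flenner \cite{BF1}. We
fall short of proving it. We cannot remove the auxiliary factor, and
Theorem \ref{main} does not make any new class on $X$ itself algebraic.

\section{Coniveau and the Variational Hodge Conjecture}

\begin{sit}
A {\em variety\/} is smooth, connected and projective over $\bbbc$
unless we say otherwise. Cohomology has rational coefficients. A class
is {\em algebraic\/} if it is a rational combination of fundamental
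classes of subvarieties. We omit Tate twists when speaking of classes,
and by Poincar\'e duality we regard a linear map
$\HH^i(Y)\to \HH^j(X)$ as a class in
$\HH^{2\dim Y-i}(Y)\otimes \HH^j(X)$.

Let $f\colon\calx\to S$ be a smooth projective family over a smooth
connected quasi-projective base, and let $\alpha$ be a global section
of $R^{2p}f_*\bbbq$. The {\em variational Hodge conjecture\/}
\cite{Gr1} says that $\alpha_s$ is algebraic for all $s$ if it is so
for one $s$. Bloch \cite{Bl} proved this for classes of semiregular
local complete intersections, and Buchweitz and Flenner \cite{BF1,BF2}
for Chern characters of semiregular sheaves; see \cite{Pr,Pe} for
further extensions. Markman \cite{Ma} used semiregularity to prove the
Hodge conjecture for abelian fourfolds and for Weil classes on split
abelian sixfolds. In general no semiregular representatives are
available.
\end{sit}

\begin{sit}
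\label{coniveau}
Let $N^s\HH^k(X)$ be the space of classes that vanish on the complement
of some closed algebraic subset of codimension at least $s$. For a
nonzero sub-Hodge structure $H\subseteq \HH^k(X)$ set
$$
\nu(H)=\max\{s\mid H\subseteq N^s\HH^k(X)\}\,,\qquad
c(H)=\min\{q\mid H^{k-q,q}\ne 0\}\,.
$$
These are the {\em geometric coniveau\/} and the {\em Hodge coniveau}.
One always has $\nu(H)\le c(H)$, and the {\em generalized Hodge
conjecture\/} \cite{Gr2} for $H$ is the equality $\nu(H)=c(H)$. For the
line spanned by a Hodge class it says that the class is algebraic.

For a second nonzero sub-Hodge structure $H'\subseteq \HH^l(Y)$ we view
$H\otimes H'$ inside $\HH^{k+l}(X\times Y)$. Clearly
$c(H\otimes H')=c(H)+c(H')$. Thus the conjecture predicts
\begin{equation}
\nu(H\otimes H')=\nu(H)+\nu(H')\,.
\tag{\ref{coniveau}.1}
\end{equation}
We call this {\em additivity of coniveau}. The inequality $\ge$ is
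obvious. A related question on tensor products of motives is
considered by Bondarko and Sosnilo \cite{BS}.
\end{sit}

\begin{sit}
\label{history}
For abelian varieties the usual approach to the generalized conjecture
has two steps. One first finds the twist $H(c(H))$ in the cohomology of
another abelian variety, and one then proves the usual Hodge conjecture
on a product. Abdulali \cite{Ab1} calls the first step {\em
domination}. It works in the CM case \cite{Haz,Ab3}, where the second
step is supplied by the recent preprint \cite{OA}. Both steps are
obstacles in general. The usual conjecture is open, and Abdulali
\cite{Ab2} found abelian varieties that are not dominated by any class
of abelian varieties. For K3 surfaces the usual conjecture is open
already on a product of two.
\end{sit}

A variety $Y$ of dimension $n$ satisfies the {\em Lefschetz standard
conjecture\/} $B(Y)$ if the inverses of the isomorphisms
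$L^{n-i}\colon \HH^i(Y)\to \HH^{2n-i}(Y)$ are induced by algebraic
cycles. Here $L$ is the product with a hyperplane class. We need the
following facts.

\begin{theorem}
\label{standard}
{\em (Kleiman and Lieberman \cite[\S\S 1.4, 2, 3]{Kl};
Andr\'e \cite[Thm.~0.5]{An2})}
\begin{enumerate}
\item $B$ holds for curves, surfaces and abelian varieties, and it is
stable under products.
\item If $B(Y)$ holds, then the K\"unneth projectors of $Y$ are
algebraic, and each $\HH^i(Y)$ has a polarization given by an algebraic
class on $Y\times Y$.
\item $B(Y)$ holds if for each $i<n$ some algebraic cycle induces an
isomorphism $\HH^{2n-i}(Y)\to \HH^i(Y)$.
\item If $B$ holds for all varieties, then homological and numerical
equivalence agree, and the variational Hodge conjecture is true.\qed
\end{enumerate}
\end{theorem}

Supports will come from the following familiar lemma.

\begin{lemma}
\label{support}
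Let $Y$ be an abelian variety and $j\le\dim Y$. If
$\gamma\colon \HH^j(Y)\to \HH^{j+2s}(W)$ is algebraic and $s\ge0$, then
its image lies in $N^s\HH^{j+2s}(W)$.
\end{lemma}

\begin{proof}
Let $\iota\colon Y'\hookrightarrow Y$ be a smooth linear section of
dimension $j$. On $\HH^j(Y)$ we have $\iota_*\iota^*=L^{\dim Y-j}$, and
this map has an algebraic inverse $\theta$. So the image of $\gamma$
equals that of $\gamma\theta\iota_*\colon \HH^j(Y')\to \HH^{j+2s}(W)$.
The latter map is induced by a cycle of dimension $\dim W-s$ on
$Y'\times W$. Its image vanishes outside the projection of that cycle
to $W$.
\end{proof}

\section{Cramer's Rule and Stably Algebraic Classes}

This section deals with the second obstacle in (\ref{history}). Its
principle is not new. Dividing by cycle classes underlies O'Sullivan's
Tannakian hull \cite{OS}, and Milne \cite[\S5]{Mi} observes that Hodge
classes on abelian varieties come from morphisms in the related
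category of Sch\"appi \cite{Sch}. We need an explicit version, in which
the denominators are classes of actual cycles.

\begin{definition}
\label{stable}
A class $\alpha\in \HH^{2p}(X)$ is {\em stably algebraic\/} if there
are a variety $Z$ and a nonzero algebraic class $z\in \HH^{2m}(Z)$ such
that $\alpha\otimes z$ is algebraic on $X\times Z$. We call $z$ a {\em
denominator\/} of $\alpha$.
\end{definition}

\begin{sit}
\label{rules}
Finitely many stably algebraic classes have a common denominator,
namely the exterior product of their denominators. Hence these classes
form vector spaces, and they are preserved by exterior products,
pull-back, push-forward and composition of correspondences. They are
Hodge classes. If $\alpha\otimes z$ is stably algebraic and $z\ne0$ is
algebraic, then $\alpha$ is stably algebraic.

We shall compute with classes in a single K\"unneth component
$\HH^{i_1}(X_1)\otimes\cdots\otimes \HH^{i_m}(X_m)$. On such a
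component a permutation of the varieties acts as the plain permutation
of tensor factors, up to one overall sign. So plain permutations
preserve algebraic classes and stably algebraic classes. The same then
holds for the antisymmetrizer $\Alt=\sum_\sigma\sgn(\sigma)\sigma$ in
any set of equal factors. It also holds for the contraction of two
factors by an algebraic bilinear form.
\end{sit}

\begin{lemma}
\label{cramer}
Let $\xi_1,\dots,\xi_r\in \HH^m(Z)$, $e_1,\dots,e_r\in \HH^i(X_0)$ and
$f_1,\dots,f_r\in \HH^i(X_1)$. Suppose that $u_0=\sum\xi_a\otimes e_a$
and $u_1=\sum\xi_a\otimes f_a$ are algebraic. Set
\begin{gather*}
\xi=\Alt(\xi_1\otimes\cdots\otimes\xi_r)\,,\qquad
e=\Alt(e_1\otimes\cdots\otimes e_r)\,,\\
e'=\sum_\sigma\sgn(\sigma)\,
f_{\sigma(1)}\otimes e_{\sigma(2)}\otimes\cdots\otimes e_{\sigma(r)}\,.
\end{gather*}
Then $\xi\otimes e$ and $\xi\otimes e'$ are algebraic.
\end{lemma}

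\begin{proof}
Antisymmetrize $u_0^{\otimes r}$ and $u_1\otimes u_0^{\otimes(r-1)}$ in
the $r$ factors $\HH^m(Z)$. The terms with a repeated index disappear,
and $\Alt(\xi_{\sigma(1)}\otimes\cdots\otimes\xi_{\sigma(r)})
=\sgn(\sigma)\xi$.
\end{proof}

\begin{proposition}
\label{variational}
Let $f\colon\calx\to S$ be a smooth projective family over a smooth
connected quasi-projective base, and let $\alpha$ be a global section
of $R^{2p}f_*\bbbq$. Suppose that two fibres $X_0$ and $X_1$ satisfy
$B$. If $\alpha_0$ is stably algebraic, then so is $\alpha_1$.
\end{proposition}

\begin{proof}
We may assume $\alpha\ne0$. Extend $\varepsilon_1=\alpha$ to a basis
$\varepsilon_1,\dots,\varepsilon_r$ of the global sections. Let $Z$ be
a smooth projective compactification of $\calx$. By the theorem of the
fixed part \cite[4.1.1]{De1}, the restriction map
$\HH^{2p}(Z)\to \HH^0(S,R^{2p}f_*\bbbq)$ is onto. So it has the form
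$\sum\xi_a\otimes\varepsilon_a$ with linearly independent classes
$\xi_a\in \HH^{2\dim Z-2p}(Z)$.

Let $e_a$ and $f_a$ be the values of $\varepsilon_a$ on $X_0$ and
$X_1$. The classes $u_0$ and $u_1$ of (\ref{cramer}) are obtained from
the graphs of the inclusions $X_s\hookrightarrow Z$ by a K\"unneth
projector of $X_s$. They are therefore algebraic. The $e_a$ are
linearly independent, so $\xi\otimes e$ is a nonzero algebraic class.

Now $\xi\otimes e'\otimes e_1$ is stably algebraic, since
$e_1=\alpha_0$. Antisymmetrize it in the $r$ factors $\HH^{2p}(X_0)$.
Only the terms of $e'$ with $\sigma(1)=1$ survive, and the result is
$$
\pm(r-1)!\;\xi\otimes\alpha_1\otimes e\,.
$$
By (\ref{rules}), $\alpha_1$ is stably algebraic.
\end{proof}

\begin{definition}
\label{stablyabelian}
A variety $X$ is {\em stably abelian\/} if there is an abelian variety
$A$ such that each $\HH^k(X)$ is a sum of images of stably algebraic
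maps $\HH^k(A)\to \HH^k(X)$.
\end{definition}

One may replace $A$ by $A\times A'$ for any abelian variety $A'$. By
the K\"unneth formula, products of stably abelian varieties are stably
abelian.

\begin{proposition}
\label{hodge}
\mbox{}
\begin{enumerate}
\item Every Hodge class on a stably abelian variety is stably
algebraic.
\item Abelian varieties, curves and projective K3 surfaces are stably
abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For abelian varieties we follow Deligne and Andr\'e, using these
three results. In (a) and (c) the families are polarized abelian
schemes over smooth connected quasi-projective bases.
\begin{enumerate}
\item[(a)] A Hodge class on an abelian variety extends to a flat
section of Hodge classes in a family with a fibre of CM type
\cite[Prop.~6.1]{De3}.
\item[(b)] A Hodge class on an abelian variety of CM type is a sum of
pull-backs of Weil classes on abelian varieties of split Weil type
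\cite{An1}.
\item[(c)] A Weil class as in (b) extends to a flat section of Hodge
classes in a family with a fibre isogenous to a power of an elliptic
curve \cite[proof of Thm.~4.8]{De3}, \cite[6.3.3]{An2}.
\end{enumerate}
On a power of an elliptic curve the Hodge classes are generated by
divisor classes. So (\ref{variational}) shows that the classes in (c)
are stably algebraic. By (b), so are all Hodge classes in the CM case.
By (a) and (\ref{variational}), so are all Hodge classes on abelian
varieties.

If $X$ is stably abelian, the maps in (\ref{stablyabelian}) give a
surjection of polarizable Hodge structures
$\HH^{2p}(A)^{\oplus m}\to \HH^{2p}(X)$. Hodge classes lift along it,
and (\ref{rules}) finishes the proof.

(2) Abelian varieties are covered by (\ref{standard}). Note that any
algebraic class $y\in \HH^{2i}(X)$ lies in the image of the algebraic
map $x\mapsto(\int_A L^{\dim A-i}x)\,y$ on $\HH^{2i}(A)$, provided
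$\dim A\ge i$. For a curve only $\HH^1$ remains, and it comes from the
Jacobian. For a K3 surface of Picard number $20$ only the
transcendental part of $\HH^2$ remains. By Shioda and Inose \cite{SI}
it comes from an abelian surface through an algebraic correspondence.

Let $X$ be any polarized K3 surface. The Kuga--Satake construction in
families \cite[\S6]{De2}, \cite[7.1]{An2} provides the following data
over a smooth connected quasi-projective base: a family of polarized K3
surfaces $X_s$ with open period map that contains $X$, a polarized
abelian scheme with fibres $A_s$, and a flat family of Hodge morphisms
$$
\kappa_s\colon \HH^2(X_s)\longrightarrow \HH^2(A_s\times A_s)
$$
whose kernel is spanned by the polarization. Surfaces of Picard number
$20$ are dense in the period domain, so some $X_s$ is one of them. At
that point $X_s\times A_s\times A_s$ is stably abelian, and $\kappa_s$
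is stably algebraic by (1). By (\ref{standard}) and
(\ref{variational}), $\kappa_s$ is then stably algebraic for all $s$.
Compose its transpose with the Lefschetz isomorphism on
$\HH^2(A_s\times A_s)$. This gives a stably algebraic map onto the
primitive part of $\HH^2(X_s)$, and the rest of the cohomology is
algebraic.
\end{proof}

\section{Holomorphic Forms and the Mumford--Tate Group}

We turn to the first obstacle in (\ref{history}). On an abelian variety
of dimension $g$, an antiholomorphic one-form tensored with a volume
form behaves like a holomorphic $(g-1)$-form tensored with a divisor
class. We show that this observation holds on the level of rational
Hodge structures, where it restores domination.

\begin{sit}
\label{group}
Let $A$ be an abelian variety of dimension $g\ge1$. Set $V=\HH^1(A)$
and choose a polarization $\psi\colon V\otimes V\to\bbbq(-1)$. Let
$G\subseteq\GSp(V,\psi)$ be a connected reductive $\bbbq$-subgroup that
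contains the Mumford--Tate group of $V$. It acts on $\bbbq(-1)$ through
the multiplier. Every $G$-module is a sum of Hodge structures. If $G$
is the Mumford--Tate group itself, then submodules are the same as
sub-Hodge structures and equivariant maps are the same as Hodge
morphisms.

Let $\mu\colon\bbbg_m\to G_\bbbc$ be the cocharacter that acts by $t^p$
on classes of type $(p,q)$. Let $M$ be its centralizer, and let $U$ be
the unipotent subgroup whose Lie algebra is the part of
$\Lie G_\bbbc$ of positive $\mu$-weight. Then $MU$ is a parabolic
subgroup with Levi factor $M$. In a $G$-module $H$ of pure weight, $M$
preserves each $H^{p,q}$, and $\Lie U$ maps $H^{p,q}$ into
$H^{p+1,q-1}$.

If $E$ is an irreducible $G_\bbbc$-module, then $E^U$ is the
irreducible $M$-module with the same highest weight. So two
$G_\bbbc$-modules have a common irreducible constituent as soon as
their $M$-modules of $U$-invariants do.
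\end{sit}

\begin{sit}
Let $\omega$ span $\HH^{g,0}(A)=\Lambda^gV^{1,0}$. The line
$\bbbc\omega$ is stable under $M$ and is fixed pointwise by $U$. For
$n\ge0$ let
$$
T_n\subseteq(\Lambda^gV)^{\otimes n}\subseteq \HH^{gn}(A^n)
$$
be the smallest $G$-submodule whose complexification contains
$\omega^{\otimes n}$. It satisfies $c(T_n)=\nu(T_n)=0$. When $G$ is the
Mumford--Tate group, $T_n$ is the sub-Hodge structure generated by the
volume form of $A^n$.
\end{sit}

\begin{proposition}
\label{domination}
Let $H$ be a $G$-module that embeds into a sum of copies of
$V^{\otimes k}$, and suppose that $H^{p,q}=0$ for $q>n$. Then for every
irreducible submodule $R\subseteq H\otimes T_n$ there is an embedding
of $G$-modules
$$
R(c(R))\hookrightarrow V^{\otimes j}\,,\qquad j=k+gn-2c(R)\,.
$$
\end{proposition}

\begin{proof}
Choose an equivariant projection $\pi\colon H\otimes T_n\to R$. The
elements $t\in T_n$ with $\pi(H\otimes t)=0$ form a proper
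$G$-submodule of $T_n$. By the minimality of $T_n$, its
complexification does not contain $\omega^{\otimes n}$. So there is a
largest $p$ such that, with $q=k-p$,
$$
W=\pi(H^{p,q}\otimes\bbbc\omega^{\otimes n})\ne0\,.
$$
This is an $M$-submodule of $R_\bbbc$. Since $\Lie U$ kills $\omega$,
$$
(\Lie U)\,W\subseteq\pi(H^{p+1,q-1}\otimes\bbbc\omega^{\otimes n})=0\,.
$$
Hence $W\subseteq R_\bbbc^U$.

The $M$-module $H^{p,q}$ embeds into a sum of copies of
$(V^{1,0})^{\otimes p}\otimes(V^{0,1})^{\otimes q}$. The polarization
identifies $V^{0,1}(1)$ with the dual of $V^{1,0}$, and so there is an
isomorphism of $M$-modules
$$
V^{0,1}(1)\otimes\bbbc\omega\cong\Lambda^{g-1}V^{1,0}\,.
$$
As $q\le n$, we can apply it to each of the $q$ antiholomorphic
factors. Thus $H^{p,q}(q)\otimes\bbbc\omega^{\otimes n}$ embeds into a
sum of copies of $(V^{1,0})^{\otimes j}$, where
$$
j=p+q(g-1)+(n-q)g=k+gn-2q\,.
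$$
The group $M$ is reductive, so the quotient $W(q)$ embeds there as
well.

Now $(V^{1,0})^{\otimes j}$ consists of $U$-invariants of
$V_\bbbc^{\otimes j}$. By (\ref{group}), the $G_\bbbc$-modules
$R(q)_\bbbc$ and $V_\bbbc^{\otimes j}$ have a common constituent.
Therefore
$$
\Hom_G(R(q),V^{\otimes j})\otimes\bbbc
=\Hom_{G_\bbbc}(R(q)_\bbbc,V_\bbbc^{\otimes j})\ne0\,.
$$
Since $R$ is irreducible, $R(q)$ embeds into $V^{\otimes j}$. This
gives $c(R)\ge q$. Equality holds because $W$ has type $(p+gn,q)$.
\end{proof}

By the examples of \cite{Ab2}, the proposition is false if the factor
$T_n$ is omitted.

\section{The Generalized Hodge Conjecture up to a Factor}

The two preceding sections combine to give the main result.

\begin{theorem}
\label{main}
Let $X$ be a product of abelian varieties, curves and projective K3
surfaces, or more generally a stably abelian variety. There are a
variety $T$ and a nonzero sub-Hodge structure $F\subseteq \HH^l(T)$
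such that, for all $k$, the generalized Hodge conjecture holds for
every sub-Hodge structure of
$$
\HH^k(X)\otimes F\subseteq \HH^{k+l}(X\times T)\,.
$$
In particular $\nu(F)=c(F)$, and every nonzero sub-Hodge structure
$H\subseteq \HH^k(X)$ satisfies
$$
\nu(H\otimes F)=c(H)+\nu(F)\,.
$$
\end{theorem}

\begin{proof}
Let $A$ be as in (\ref{stablyabelian}), of dimension $g\ge1$. Let $G$
be its Mumford--Tate group and put $n=\dim X$. The Hodge structure
$\HH^k(X)$ is a quotient of a sum of copies of $\Lambda^kV$. So it
satisfies the hypotheses of (\ref{domination}). Decompose
$$
\HH^k(X)\otimes T_n=\bigoplus_iR_i\subseteq \HH^{k+gn}(X\times A^n)
$$
into irreducible Hodge structures, and set $q_i=c(R_i)$ and
$j_i=k+gn-2q_i$. By (\ref{domination}), $R_i(q_i)$ is isomorphic to a
direct summand of $V^{\otimes j_i}$, hence of $\HH^{j_i}(A^{j_i})$.
Thus there is a Hodge morphism
$$
\varphi_i\colon \HH^{j_i}(A^{j_i})\longrightarrow
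\HH^{k+gn}(X\times A^n)(q_i)
$$
with image $R_i(q_i)$.

Each $\varphi_i$ is a Hodge class on the stably abelian variety
$A^{j_i}\times X\times A^n$, so it is stably algebraic by
(\ref{hodge}). Let $z\in \HH^{2m}(Z)$ be a common denominator for the
finitely many $\varphi_i$ that occur as $k$ and $i$ vary. Define
$$
T=A^n\times Z\,,\qquad F=T_n\otimes\bbbq z\,.
$$
The map $x\mapsto\varphi_i(x)\otimes z$ from $\HH^{j_i}(A^{j_i})$ to
$\HH^{j_i+2q_i+2m}(X\times T)$ is algebraic, and its image is
$R_i\otimes\bbbq z$. By (\ref{support}),
$$
\nu(R_i\otimes\bbbq z)\ge q_i+m\,.
$$

Any nonzero sub-Hodge structure of $\HH^k(X)\otimes F$ has the form
$R\otimes\bbbq z$ with $R\subseteq\bigoplus R_i$. If the projection
$R\to R_i$ is nonzero, it is onto, and then $q_i\ge c(R)$. So $R$ lies
in the sum of those $R_i$ with $q_i\ge c(R)$. It follows that
$$
\nu(R\otimes\bbbq z)\ge c(R)+m=c(R\otimes\bbbq z)\,,
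$$
which proves the first assertion. The case $k=0$ gives $\nu(F)=c(F)$,
and the last formula follows from the additivity of $c$.
\end{proof}

\begin{sit}
\label{local}
For these varieties, then, the generalized Hodge conjecture for $H$ is
{\em equivalent\/} to the single instance
$\nu(H\otimes F)=\nu(H)+\nu(F)$ of (\ref{coniveau}.1).
\end{sit}

\section{Cancellation and the Standard Conjectures}

We first consider the part $\bbbq z$ of the factor. The following
theorem determines exactly what it means to cancel such factors on all
varieties. It may be compared with Andr\'e's result \cite[Appendice]{An2}
that $B$ holds if homological motives form an abelian category. The
proof uses induction through hyperplane sections, as in \cite{Kl}.

\begin{theorem}
\label{cancel}
The following are equivalent.
\begin{enumerate}
\item On every variety, every stably algebraic class is algebraic.
\item Every variety satisfies the Lefschetz standard conjecture.
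\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $\alpha\otimes z$ be algebraic with $z\ne0$
algebraic. By (\ref{standard}) there is an algebraic class $z'$ with
$\int z\smallsmile z'=1$. Multiplying $\alpha\otimes z$ by $1\otimes z'$
and pushing forward gives $\alpha$. This proves (1).

Assume (1). We prove $B(X)$ by induction on $n=\dim X$, and we may take
$n\ge2$. Fix $i<n$ with $r=\dim \HH^i(X)>0$. By (\ref{standard}) it is
enough to find a nondegenerate algebraic tensor in
$\HH^i(X)\otimes \HH^i(X)$.

Embed $X$ in a projective space $\bbbp$. Let
$\caly\subseteq X\times\bbbp^\vee$ be the universal hyperplane section,
and let $S\subseteq\bbbp^\vee$ be the open set of smooth sections
$Y_t$. Fix a point $0\in S$. All the $Y_t$ satisfy $B$ by induction.

{\em Step 1: a class on $Y_0\times Y_t$.} Let $x_1,\dots,x_r$ be a
basis of $\HH^i(X)$, with dual basis
$\xi_1,\dots,\xi_r\in \HH^{2n-i}(X)$. For $t\in S$ put
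$e_a=x_a|_{Y_0}$ and $f_a=x_a|_{Y_t}$. The classes
$\sum\xi_a\otimes e_a$ and $\sum\xi_a\otimes f_a$ are algebraic, since
they come from the graphs of the inclusions by K\"unneth projectors of
$Y_0$ and $Y_t$. So (\ref{cramer}) applies, and we use its notation.

Let $Q$ be an algebraic polarization of $\HH^i(Y_0)$. By the weak
Lefschetz theorem the $e_a$ are a basis of a sub-Hodge structure, and a
polarization is nondegenerate on every sub-Hodge structure. Hence the
matrix $P=(Q(e_a,e_b))$ is invertible. So is its matrix of cofactors
$C=(C_{ab})$. Define
$$
\tau=\sum_{a,b}C_{ab}\,e_a\otimes x_b\in \HH^i(Y_0)\otimes \HH^i(X)\,,
\qquad\tau_t=\tau|_{Y_0\times Y_t}\,.
$$
The class $\xi\otimes\xi\otimes e\otimes e'$ is algebraic. For
$s=2,\dots,r$, contract the $s$th factor of $e$ with the $s$th factor
of $e'$ by means of $Q$. This turns $e\otimes e'$ into
$$
\sum_{\sigma,\rho}\sgn(\sigma)\sgn(\rho)
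\prod_{s=2}^rP_{\sigma(s)\rho(s)}\;e_{\sigma(1)}\otimes f_{\rho(1)}
=(r-1)!\,\tau_t\,.
$$
Thus $\xi\otimes\xi\otimes\tau_t$ is algebraic. For $t=0$ we can
contract the last two factors as well, and we find that
$r\det(P)\,\xi\otimes\xi$ is algebraic. So the nonzero class
$\xi\otimes\xi$ is a denominator of $\tau_t$. By (1), $\tau_t$ is
algebraic for every $t\in S$.

{\em Step 2: spreading out.} The rational cycles on the fibres
$Y_0\times Y_t$ occur in countably many families, each parametrized by
a connected component of a product of relative Hilbert schemes over
$S$. In each family the class of the cycle is a flat section, and so is
$\tau_t$. These sections therefore agree everywhere or nowhere. The set
$S$ is not a countable union of proper closed subsets, so some family
on which they agree dominates $S$. Restrict this family to a subvariety
that is generically finite and dominant over $S$. Push the cycle
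forward to $Y_0\times\caly$, take its closure and divide by the degree.
We obtain an algebraic class $\Gamma\in \HH^{2i}(Y_0\times\caly)$ whose
restriction to $Y_0\times Y_t$ is $\tau_t$ for general $t$.

{\em Step 3: a class on $X\times X$.} The map $\caly\to X$ is a
projective bundle, and the hyperplane class $h$ of $\bbbp^\vee$ is its
relative hyperplane class. Hence $\Gamma=\sum_sh^s\Gamma_s$ with
algebraic classes $\Gamma_s$ on $Y_0\times X$. Since $h$ vanishes on
$Y_t$, the class $\Gamma_0$ also restricts to $\tau_t$. Apply to
$\Gamma_0$ the K\"unneth projector of $Y_0$ onto $\HH^i(Y_0)$. The
result is an algebraic class in $\HH^i(Y_0)\otimes \HH^i(X)$ with
restriction $\tau_t$. It equals $\tau$, because
$\HH^i(X)\to \HH^i(Y_t)$ is injective.

Finally, contract $\tau\otimes\tau$ in the two factors $\HH^i(Y_0)$ by
means of $Q$. This gives the algebraic class
$$
\sum_{a,b}({}^tC\,P\,C)_{ab}\,x_a\otimes x_b\in \HH^i(X)\otimes \HH^i(X)\,,
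$$
and its matrix is invertible.
\end{proof}

Additivity of coniveau removes both parts of the factor.

\begin{theorem}
\label{additive}
Suppose that {\em (\ref{coniveau}.1)} holds for all nonzero sub-Hodge
structures in the cohomology of varieties. Then
\begin{enumerate}
\item the Lefschetz and K\"unneth standard conjectures hold over
$\bbbc$, and homological and numerical equivalence agree;
\item the variational Hodge conjecture holds;
\item the generalized Hodge conjecture holds for all products of
abelian varieties, curves and projective K3 surfaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\ne\alpha\in \HH^{2p}(X)$ have the denominator
$z\in \HH^{2m}(Z)$. Then $\bbbq\alpha$ is a sub-Hodge structure, and
$$
\nu(\bbbq\alpha)=\nu(\bbbq\alpha\otimes\bbbq z)-\nu(\bbbq z)=(p+m)-m=p\,.
$$
So $\alpha$ is algebraic. Now (1) and (2) follow from (\ref{cancel})
and (\ref{standard}), and (3) follows from (\ref{local}).
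\end{proof}

\section{Applications to Abelian Varieties}

In two important situations no denominator is needed. The auxiliary
variety is then a power of the given one. Both statements are
unconditional in the cases named.

\begin{corollary}
Let $A$ be an abelian variety of dimension $g$ whose powers all satisfy
the usual Hodge conjecture, for instance a simple abelian variety of
prime dimension. Let $T_n\subseteq \HH^{gn}(A^n)$ be the sub-Hodge
structure generated by the volume form. For all $m$ and all $k\le n$,
the generalized Hodge conjecture holds for every sub-Hodge structure of
$$
\HH^k(A^m)\otimes T_n\subseteq \HH^{k+gn}(A^{m+n})\,.
$$
\end{corollary}

\begin{proof}
Apply (\ref{domination}) to $H=\HH^k(A^m)$ and argue as in
(\ref{main}). The classes $\varphi_i$ are now algebraic, so $Z$ can be
a point. The case of prime dimension is covered by the theorem of
Tankeev and Ribet \cite{Ri}.
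\end{proof}

\begin{sit}
Let a CM field $K$ act on $A$ up to isogeny, with $\dim_KV=2n$. Assume
that $A$ is of {\em Weil type}, so that the space
$W=\Lambda_K^{2n}V\subseteq \HH^{2n}(A)$ of {\em Weil classes\/} has
type $(n,n)$. Choose $\psi$ so that its adjoint involution is complex
conjugation on $K$. In (\ref{group}) take for $G$ the centralizer of
$K$ in $\GSp(V,\psi)$. Over $\bbbc$ this is a product of $\bbbg_m$ and
copies of $\GL_{2n}$. Let $T_n$ be formed with respect to this group.
\end{sit}

\begin{corollary}
For every $K$, every $n$ and every discriminant, $W\otimes T_n$ is
supported in codimension $n$ on $A^{n+1}$. Hence all Weil classes are
algebraic if {\em (\ref{coniveau}.1)} holds on abelian varieties.
\end{corollary}

\begin{proof}
The space $W$ is a $G$-submodule of $\Lambda^{2n}V$. By
(\ref{domination}), for each irreducible submodule
$R\subseteq W\otimes T_n$ the twist $R(c(R))$ is the image of
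$V^{\otimes j}$ under an equivariant map, and $c(R)\ge n$. By the first
fundamental theorem for $\GL_{2n}$, the tensors on $V$ that are
invariant under the kernel of the multiplier are generated by those of
degree two. These are divisor classes on $A\times A$. So the
equivariant maps are algebraic, and (\ref{support}) gives
$\nu(W\otimes T_n)\ge n$. The last assertion follows since
$\nu(T_n)=0$.
\end{proof}

\section{The General Case}

Theorem \ref{cancel} and the first two parts of Theorem \ref{additive}
concern arbitrary varieties. We do not know whether Theorem \ref{main}
extends to all of them. Its proof uses two properties of abelian
varieties.
\begin{enumerate}
\item[$\bullet$] Every Hodge class is connected to algebraic classes by
deformations, pull-backs and sums.
\item[$\bullet$] Up to the multiplier, the Levi subgroup $M$ acts
faithfully on holomorphic forms.
\end{enumerate}
The first is not known in general. The second is already lacking for a
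regular surface with $p_g\ge2$ whose Hodge group is the full special
orthogonal group of its transcendental lattice. There the orthogonal
factor of $M$ acts trivially on the holomorphic forms of all powers of
the surface. For K3 surfaces the Kuga--Satake variety supplies the
missing forms. We know of no substitute for it when $p_g\ge2$.

\end{document}
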